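\documentclass[letterpaper,11pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb,geometry,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rk}{\mathrm{rk}}
\newcommand{\br}{\underline{\mathrm{rk}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{General forms and the border Strassen conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The border rank of a form is the least $r$ such that the form is a limit of sums of $r$ powers of linear forms. We prove that the border rank version of Strassen's additivity conjecture fails for general forms, in every degree $d\geq 3$. If $F$ and $G$ are general forms in disjoint sets of $n$ and $m\geq(1+\varepsilon)n$ variables, with $n$ large, then a positive proportion of the border rank of $F$ is saved in $F+G$. This proportion tends to one as $n$ and $m/n$ grow. We also prove that every form is a direct summand of a form of minimal border rank.
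\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a finite dimensional complex vector space of linear forms, and let $S^dV$ be the space of forms of degree $d$ in the variables $V$. The \emph{Waring rank} of $F\in S^dV$ is
\[\rk(F)=\min\{r: F=L_1^d+\ldots+L_r^d \text{ with } L_i\in V\},\]
and its \emph{border rank} $\br(F)$ is the least $r$ such that $F$ is a limit of forms of rank at most $r$. The border rank is at least the number of essential variables of $F$. When equality holds, $F$ is said to have \emph{minimal border rank}.

Let $F$ and $G$ be forms of the same degree in disjoint sets of variables. The symmetric Strassen conjecture predicts that $\rk(F+G)=\rk(F)+\rk(G)$. It holds for monomials, binary forms and several other families \cite{CCG,CCC,T}, and Carlini, Catalisano and Oneto \cite{CCO} proved in many cases that every minimal decomposition of $F+G$ splits. The original conjecture, about tensors, was disproved by Shitov \cite{Sh}, who has also announced a counterexample for cubic forms, see \cite[Section 1.2]{Li}. For the border rank of tensors, additivity was disproved much earlier by Sch\"onhage \cite{Sch}.

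These counterexamples are special, so one may hope that additivity holds for almost all pairs. For the rank of cubics this is true. J.~Li \cite[Theorem 1.2]{Li} recently proved that $\rk(F+G)=\rk(F)+\rk(G)$ for general cubics $F$ and $G$ in any numbers of variables. A general form has equal rank and border rank, and it is natural to expect that
\[\br(F+G)=\br(F)+\br(G)\]
for general $F$ and $G$ as well. We show that this is false in every degree $d\geq3$, and that the smaller summand can even be added almost for free.

\begin{theorem}\label{mainTHM}
Fix $d\geq 3$ and $\varepsilon>0$. Let $F$ and $G$ be general forms of degree $d$ in disjoint sets of $n$ and $m$ variables.
\begin{enumerate}
\item There are $\delta>0$ and $n_0$, depending only on $d$ and $\varepsilon$, such that
\[\br(F+G)\leq \br(G)+(1-\delta)\,\br(F)\]
whenever $n\geq n_0$ and $m\geq(1+\varepsilon)n$.
\item There is $C$, depending only on $d$ and $\varepsilon$, such that
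\[\br(G)\leq\br(F+G)\leq \br(G)+\varepsilon\,\br(F)\]
whenever $n\geq C$ and $m\geq Cn$.
\end{enumerate}
\end{theorem}

If we are allowed to choose $G$, then the contribution of $F$ drops to the number of its variables, however large $\br(F)$ is.

\begin{theorem}\label{summandTHM}
Let $F$ be any form of degree $d\geq 3$ with $n$ essential variables. There is a form $G$ of degree $d$ in new variables, with $m$ essential variables, such that
\[\br(F+G)=n+m.\]
Thus every form is a direct summand of a form of minimal border rank. Moreover, one can take $m\leq c_d\,\rk(F)$, where $c_d$ depends only on $d$.
\end{theorem}

To our knowledge, neither statement was known in any degree. The degenerations that we use are symmetric relatives of Sch\"onhage's identity and of the speedup theorems of Coppersmith and Winograd \cite{CW}, see also \cite{AL}. In those works, linear relations among the terms of a decomposition are turned into an additional direct summand. The difficulty for general forms is that this must be done with almost no waste, on both sides. The relations must be created without using many more powers than a parameter count requires, and the additional summand must replace as many powers in a decomposition of $G$ as its number of parameters suggests.

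In Section \ref{BasicSection}, we introduce our two tools. One is a version of the stationarity argument of Blomenhofer and Casarotti \cite{BC}. The other is a decomposition of the zero form whose terms are almost independent in degree $d-1$.

In Section \ref{GeneralSection}, we prove Theorem \ref{mainTHM}.

In Section \ref{SummandSection}, which is independent of the previous two, we prove Theorem \ref{summandTHM}.

In Section \ref{MoreSection}, we discuss the case $m=n$, which we do not settle, and we list some open problems.

\section{Basics}\label{BasicSection}

Throughout, $d\geq 3$ is fixed. The product of two subspaces of an algebra is the span of the products of their elements. We set
\[N_j(v)=\binom{v+j-1}{j},\qquad \rho(v)=\frac{N_d(v)}{v}=\frac{v^{d-1}}{d!}+O(v^{d-2}).\]
Border rank is subadditive and does not increase under linear substitutions of the variables. The forms of border rank at most $r$ form a Zariski closed set.

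\begin{theorem}[Alexander--Hirschowitz \cite{AH}]\label{AHTHM}
Let $\dim V=v\geq 6$. For $\lceil\rho(v)\rceil$ general linear forms $L_i\in V$, the spaces $L_i^{d-1}V$ span $S^dV$. Hence every form in $S^dV$ has border rank at most $\lceil\rho(v)\rceil$, and a general one has rank and border rank equal to $\lceil\rho(v)\rceil$.
\end{theorem}

\subsection{General translates of subspaces}

Let $H$ be a connected linear algebraic group, let $M$ be a finite dimensional $H$-module, and let $T,T'\subset M$ be linear subspaces. For $g=(g_1,\ldots,g_i,g'_1,\ldots,g'_j)\in H^{i+j}$, we write
\[\Sigma_{i,j}(g)=g_1T+\ldots+g_iT+g'_1T'+\ldots+g'_jT'.\]
Let $a(i,j)$ be the dimension of $T\cap\Sigma_{i,j}(g)$ for general $g$. This function is non-decreasing in $i$ and in $j$. Adding one more general translate of $T$ to $\Sigma_{i,j}(g)$ raises the dimension by $\dim T-a(i,j)$.

The next lemma is the stationarity argument of \cite{BC}. We need it for two subspaces and for reducible modules, so we include the proof.

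\begin{lemma}\label{stationaryLEMMA}
If $a(i,j)=a(i+1,j+1)$, then there is a submodule $L\subset M$ such that, for general $g\in H^{i+j}$,
\[L\subset\Sigma_{i,j}(g)\quad\text{and}\quad T\cap\Sigma_{i,j}(g)=T\cap L.\]
\end{lemma}

\begin{proof}
Take $i+1$ general translates of $T$ and $j+1$ general translates of $T'$. By assumption, the intersection of $T$ with their sum does not change if we delete any one translate of $T$ and any one translate of $T'$. Therefore the rational map $g\mapsto T\cap\Sigma_{i,j}(g)$, from $H^{i+j}$ to a Grassmannian, is independent of each of its arguments. So it is constant, with value $D$, say.

Fix $h\in H$. For general $g$ we have $D\subset\Sigma_{i,j}(h^{-1}g)$, that is, $hD\subset\Sigma_{i,j}(g)$. The submodule $L$ generated by $D$ is spanned by finitely many of the spaces $hD$. Hence $L\subset\Sigma_{i,j}(g)$ for general $g$, and $D\subset T\cap L\subset T\cap\Sigma_{i,j}(g)=D$.
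\end{proof}

\begin{proposition}\label{translatesPROP}
Let $\ell$ be a positive integer.
\begin{enumerate}
\item Suppose that, in every non-zero quotient module $\overline M$ of $M$, the image $\overline T$ of $T$ is non-zero and
\[\ell\geq\frac{\dim\overline M}{\dim\overline T}+\dim T.\]
Then $\ell$ general translates of $T$ span $M$.
\item Suppose that, for every submodule $L\subset M$ with $L\cap T\neq0$,
\[\ell+\dim T\leq\frac{\dim L}{\dim(L\cap T)}.\]
Then the sum of $\ell$ general translates of $T$ is direct.
\end{enumerate}
\end{proposition}

\begin{proof}
We take $T'=0$ and drop the index $j$. If $a(i_0)\geq1$, then two consecutive numbers among $a(i_0),\ldots,a(i_0+\dim T)$ are equal. So Lemma \ref{stationaryLEMMA} applies to some $i<i_0+\dim T$, and it gives a submodule $L$ with $L\cap T\neq0$.

(1) We use induction on $\dim M$. For $i_0=\lfloor\dim M/\dim T\rfloor$, the sum of $i_0+1$ translates cannot be direct, so $a(i_0)\geq1$. Thus the sum of $\ell$ general translates contains a fixed non-zero submodule $L$. By induction it surjects onto $M/L$.

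(2) If the sum is not direct, then $a(\ell-1)\geq1$, and we obtain $L$ as above with $i<\ell+\dim T$. Let $g_1,\ldots,g_{i+1}$ be general. Write $f\in L$ as $f=f_1+\ldots+f_i$ with $f_p\in g_pT$. Since $L\subset g_2T+\ldots+g_{i+1}T$, we have
\[f_1\in g_1T\cap(g_2T+\ldots+g_{i+1}T)=g_1(T\cap L).\]
Similarly $f_p\in g_p(T\cap L)$ for all $p$. Hence $\dim L\leq i\dim(T\cap L)$, a contradiction.
\end{proof}

\subsection{Decompositions of zero}

We will have to decompose special forms, and for this it is not enough to know that a map is dominant. We use instead that a homogeneous map is surjective as soon as it is submersive at one of its zeros.

\begin{lemma}\label{openLEMMA}
Let $\pi:S^dV\to M$ be a linear map, and let $L_1,\ldots,L_t\in V$ satisfy
\[L_1^d+\ldots+L_t^d=0\quad\text{and}\quad\pi(L_1^{d-1}V+\ldots+L_t^{d-1}V)=M.\]
Let $\mathcal U\subset V^t$ be an open set which contains $(L_1,\ldots,L_t)$ and is stable under multiplication by non-zero scalars. Then every element of $M$ equals $\pi(v_1^d+\ldots+v_t^d)$ for some $(v_1,\ldots,v_t)\in\mathcal U$.
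\end{lemma}

\begin{proof}
The map $(v_i)\mapsto\pi(\sum v_i^d)$ vanishes at $(L_i)$ and has surjective differential there. So the image of $\mathcal U$ contains a Euclidean neighborhood of $0$. This image is also stable under non-zero scalars.
\end{proof}

Applied to copies of the trivial relation $L^d-L^d=0$, the lemma recovers the bound of Blekherman and Teitler \cite{BT}, that every form has rank at most twice the generic rank. The factor two arises because the two terms have proportional $(d-1)$-st powers. The following relations, which come from Reed--Muller codes, avoid this loss.

\begin{lemma}\label{zeroLEMMA}
For every $\eta>0$ there are linear forms $p_1,\ldots,p_\sigma$ in some number $e$ of variables such that
\[p_1^d+\ldots+p_\sigma^d=0\quad\text{and}\quad\sigma\leq(1+\eta)h,\]
where $h$ is the dimension of $E=\langle p_1^{d-1},\ldots,p_\sigma^{d-1}\rangle\subset S^{d-1}\CC^e$.
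\end{lemma}

\begin{proof}
Let $N=dq+1$, and let $f_1,\ldots,f_e$ be the square free monomials of degree at most $q$ in $N$ variables. For $b\in\{0,1\}^N$, choose $\zeta_b\in\CC$ with $\zeta_b^d=(-1)^{b_1+\ldots+b_N}$, and put
\[p_b=\zeta_b\,\big(f_1(b)x_1+\ldots+f_e(b)x_e\big).\]
A product of $d$ of the $f_j$ misses one of the $N$ variables, so its alternating sum over $\{0,1\}^N$ is zero. Hence $\sum_b p_b^d=0$.

The number $h$ is the rank of the matrix of coefficients of the $p_b^{d-1}$. It is therefore the dimension of the space of functions on $\{0,1\}^N$ spanned by the products of $d-1$ of the $f_j$. The square free monomials of degree at most $(d-1)q=N-q-1$ are a basis of this space. Thus $\sigma=2^N$ and $h=2^N-e$. Since $q<N/3$, we have $e/2^N\to0$ as $q\to\infty$.
\end{proof}

\begin{remark}\label{tangentREMARK}
Keep this notation, and let $V$ contain $\CC^e$. If $V=\CC^e\oplus V'$, then $E\otimes V'$ injects into $S^dV$, so
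\[h(\dim V-e)\leq\dim(E\cdot V)\leq h\dim V.\]
For $g_1,\ldots,g_\ell\in\GL(V)$, the $\ell\sigma$ linear forms $L=g_ip_j$ satisfy
\[\sum L^d=0\quad\text{and}\quad\sum L^{d-1}V=g_1(E\cdot V)+\ldots+g_\ell(E\cdot V).\]
So the hypotheses of Lemma \ref{openLEMMA} can be checked with Proposition \ref{translatesPROP}.
\end{remark}

\section{General forms}\label{GeneralSection}

In this section $X$ and $B$ are disjoint spaces of variables of dimensions $n$ and $m$. Whenever $\eta>0$ is given, we fix $\sigma,e,h,E$ as in Lemma \ref{zeroLEMMA}. They do not depend on $n$ or $m$.

\subsection{Moving variables to the smaller summand}

We first show that, as far as the generic bound is concerned, some variables of $G$ may be counted among those of $F$.

\begin{proposition}\label{movingPROP}
Fix $C\geq1$, $\eta>0$ and $0<\kappa\leq1/\big(4d(C+2)^{d-2}\big)$. Let $n$ be large enough, $n\leq m\leq Cn$, and $k=\lfloor\kappa n\rfloor$. Then, for all $F\in S^dX$ and $G\in S^dB$,
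\[\br(F+G)\leq(1+2\eta)\,\rho(n+k)+\lceil\rho(m-k)\rceil.\]
\end{proposition}

\begin{proof}
Write $B=Z\oplus B'$ with $\dim Z=k$, and $G=G'+G''$ with $G'\in S^dB'$ and $G''\in Z\cdot S^{d-1}B$. By Theorem \ref{AHTHM}, $\br(G')\leq\lceil\rho(m-k)\rceil$. Let $Y$ be a new copy of $B$. Then $G''$ is obtained from some $G_1\in Z\cdot S^{d-1}Y$ by identifying $Y$ with $B$. So it is enough to prove that
\[\br(F+G_1)\leq(1+2\eta)\rho(n+k).\]

Let $V=Z\oplus X\oplus Y$ and $v=\dim V$. Let $H\subset\GL(V)$ be the stabilizer of the flag $Y\subset X\oplus Y$. The space $M^+=Y\cdot S^{d-1}(X\oplus Y)$ is an $H$-submodule of $S^dV$, and we set $M=S^dV/M^+$. Embed $\CC^e$ in $Z$, and let $T$ be the image of $E\cdot V$ in $M$.

\medskip
{\it Claim.} For every non-zero quotient module $\overline M$ of $M$,
\[\frac{\dim\overline M}{\dim\overline T}\leq\frac{k}{k-e}\cdot\frac{\rho(n+k)}{h}.\]

Write $\overline M=S^dV/L$. The blocks $S^aZ\cdot S^bX\cdot S^cY$ are irreducible and pairwise non-isomorphic under $\GL(Z)\times\GL(X)\times\GL(Y)$, so $L$ is a sum of blocks. The Lie algebra of $H$ contains the maps $Z\to X$, $Z\to Y$ and $X\to Y$. Hence, together with a block, $L$ contains those obtained from it by replacing a factor $Z$ by $X$ or $Y$, or a factor $X$ by $Y$. In particular $S^dZ\not\subset L$. There are three cases.
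\begin{enumerate}[(i)]
\item If $S^{d-1}Z\cdot X\subset L$, put $V_0=Z$. Then $\dim\overline M=N_d(k)$.
\item If $S^{d-1}Z\cdot X\not\subset L$ and $S^{d-1}Z\cdot Y\subset L$, put $V_0=Z\oplus X$. Then $\dim\overline M\leq N_d(n+k)$.
\item If $S^{d-1}Z\cdot Y\not\subset L$, put $V_0=V$. Then $\dim\overline M\leq\dim M\leq N_d(n)+kN_{d-1}(v)$.
\end{enumerate}
In all cases $\dim\overline M/\dim V_0\leq\rho(n+k)$. This is clear in (i) and (ii). In (iii) we have $2n\leq v\leq(C+2)n$, so
\[\frac{N_d(n)+kN_{d-1}(v)}{v}\leq\Big(\frac12+\kappa d(C+2)^{d-2}+o(1)\Big)\rho(n)\leq\rho(n).\]
Moreover, in all cases $S^{d-1}Z\cdot V_0$ injects into $\overline M$. Thus $\dim\overline T\geq\dim(E\cdot V_0)\geq h(\dim V_0-e)$. Since $\dim V_0\geq k$, the Claim follows.

\medskip
We have $\dim T\leq hv=o(\rho(n))$, because $d\geq3$. By Proposition \ref{translatesPROP}(1), $M$ is spanned by $\ell=(1+o(1))\rho(n+k)/h$ translates of $T$. Put $t=\ell\sigma$, so that $t\leq(1+2\eta)\rho(n+k)$ for large $n$. By Remark \ref{tangentREMARK} and Lemma \ref{openLEMMA}, there are $v_1,\ldots,v_t\in V$ such that
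\[v_1^d+\ldots+v_t^d=F+G_1+P,\quad\text{with }P\in M^+.\]
Now multiply the variables in $Z$ by $\lambda^{-(d-1)}$ and those in $Y$ by $\lambda$. This fixes $F+G_1$, while $P$ tends to zero as $\lambda\to0$. Hence $\br(F+G_1)\leq t$.
\end{proof}

\subsection{Absorbing the smaller summand}

For a subspace $Z\subset B$ of dimension $k$, we set
\[\Lambda=S^{d-1}Z\cdot B\subset S^dB.\]
When $k$ is small compared with $m$, the space $\Lambda$ has about as many parameters as a sum of $N_{d-1}(k)$ powers. We show that $F$ can be added to any element of $\Lambda$ while using hardly more powers than that.

\begin{proposition}\label{absorbPROP}
Fix $\eta>0$. Let $n$ be large enough and $k=dn\leq m$. Then, for all $F\in S^dX$ and $G_1\in\Lambda$,
\[\br(F+G_1)\leq(1+2\eta)N_{d-1}(k).\]
The lower bound on $n$ does not depend on $m$.
\end{proposition}

\begin{proof}
Let $V=X\oplus Z$ and $v=\dim V=(d+1)n$. Put $\ell=\lceil N_{d-1}(k)/h\rceil+h$ and $t=\ell\sigma$, so that $t\leq(1+2\eta)N_{d-1}(k)$ for large $n$. Take $\ell$ general linear maps $\CC^e\to V$, and let $L_1,\ldots,L_t$ be the images of $p_1,\ldots,p_\sigma$ under them. Then $\sum L_i^d=0$.

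The compositions $\CC^e\to V\to Z$ are general, and $S^{d-1}Z$ is an irreducible $\GL(Z)$-module. By Proposition \ref{translatesPROP}(1) with $T=E$, the $(d-1)$-st powers of the $Z$-components of the $L_i$ span $S^{d-1}Z$. Let $\mathcal U\subset V^t$ be the open set of all $t$-tuples with this property.

Next, we have
\[h\ell=(1+o(1))\frac{d^d\,n^{d-1}}{d!},\qquad\frac{N_d(v)}{v-e}=(1+o(1))\frac{(d+1)^{d-1}n^{d-1}}{d!}.\]
As $(d+1)^{d-1}<d^d$, for large $n$ we get
\[\ell\geq\frac{N_d(v)}{h(v-e)}+hv.\]
By Proposition \ref{translatesPROP}(1) with $T=E\cdot V$, the spaces $L_i^{d-1}V$ span the irreducible $\GL(V)$-module $S^dV$.

Lemma \ref{openLEMMA} now gives $x_i\in X$ and $z_i\in Z$ such that
\[F=\sum_{i=1}^t(x_i+z_i)^d\quad\text{and}\quad\langle z_1^{d-1},\ldots,z_t^{d-1}\rangle=S^{d-1}Z.\]
We can therefore write $G_1=d\sum z_i^{d-1}b_i$ with $b_i\in B$. Since $F$ does not involve the variables $Z$, we also have $F=\sum(x_i+\lambda^{-1}z_i)^d$ for all $\lambda\neq0$. Expanding in powers of the $b_i$, we obtain
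\[\sum_{i=1}^t\big(x_i+\lambda^{-1}z_i+\lambda^{d-1}b_i\big)^d=F+G_1+O(\lambda).\]
Hence $\br(F+G_1)\leq t$.
\end{proof}

\subsection{Completing to a general form}

It remains to see that an element of $\Lambda$ really replaces about $N_{d-1}(k)$ powers in a decomposition of a general form. We need an error term which does not grow with $m$. To obtain it, we specialize most of the linear forms to a complement of $Z$, as in the Horace method of \cite{AH}.

\begin{proposition}\label{completionPROP}
There is $C_0$, depending only on $d$, with the following property. If $k\geq C_0$ and $m\geq C_0k$, then a general $G\in S^dB$ can be written as $G=G_1+L_1^d+\ldots+L_s^d$, with $G_1\in\Lambda$ and
\[s\leq\rho(m)-\Big(1-\frac km\Big)N_{d-1}(k)+3k+2.\]
\end{proposition}

\begin{proof}
It is enough to find $L_1,\ldots,L_s\in B$ such that
\begin{equation}\label{eq:span}
\Lambda+L_1^{d-1}B+\ldots+L_s^{d-1}B=S^dB.
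\end{equation}
Indeed, the map $(G_1,L_1,\ldots,L_s)\mapsto G_1+\sum L_i^d$ then has surjective differential at some point, and so it is dominant.

Write $B=Z\oplus B'$ and $H=\GL(Z)\times\GL(B')$. Then
\[M=S^dB/(\Lambda+S^dB')=M_1\oplus\ldots\oplus M_{d-2},\qquad M_i=S^iZ\otimes S^{d-i}B',\]
and the $M_i$ are irreducible and pairwise non-isomorphic $H$-modules. Fix non-zero $z\in Z$ and $y\in B'$. Let $T$ and $T'$ be the images in $M$ of $y^{d-1}B$ and of $(z+y)^{d-1}B$. Thus $T\subset M_1$ and $\dim T=k$.

For $z'\in Z$ and $y'\in B'$, the component of $(z+y)^{d-1}(z'+y')$ in $M_i$ is
\[z^{i-1}y^{d-i-1}\left(\binom{d-1}{i-1}z'y+\binom{d-1}{i}zy'\right).\]
It vanishes exactly when $z'+y'$ is a multiple of $(d-i)z-iy$. Hence the projection of $T'$ to each $M_i$ has dimension $m-1$. Also, $\dim T'=m$ if $d\geq4$, and $\dim T'=m-1$ if $d=3$.

Set
\[u=\lceil\rho(m-k)\rceil,\qquad w=\left\lceil\frac{\dim M-uk}{\dim T'}\right\rceil,\qquad K=\frac{k\,m^{d-2}}{(d-1)!}.\]
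In this proof, $o(1)$ denotes a quantity which tends to zero as $C_0\to\infty$, uniformly in $k$ and $m$. We have
\[m=o(K),\quad\dim M_1=(1+o(1))Km,\quad\dim(M/M_1)=o(Km),\quad uk=\Big(\frac1d+o(1)\Big)Km,\]
and so $w=(1-1/d+o(1))K$. If $d\geq4$, then also $\dim M_2\geq K$ for large $C_0$.

\medskip
{\it Claim 1.} The sum of $w$ general translates of $T'$ is direct.

Let $L$ be a submodule with $L\cap T'\neq0$. If $M_1\subset L$, then $\dim L/\dim(L\cap T')\geq(1+o(1))K$. Otherwise $d\geq4$, and $L\cap T'$ is the line corresponding to $z'+y'=(d-1)z-y$. This line has non-zero projection to $M_2$. So $M_2\subset L$, and the ratio is at least $K$. In both cases the ratio exceeds $w+m$, and Proposition \ref{translatesPROP}(2) applies.

\medskip
{\it Claim 2.} For general $g$, we have $\Sigma_{u+k,w+k}(g)=M$.

Since $w\dim T'+(u+1)k>\dim M$, Claim 1 implies that $a(u,w)\geq1$. The $k+1$ numbers $a(u+p,w+p)$, for $0\leq p\leq k$, lie between $1$ and $k$, so two consecutive ones are equal. By Lemma \ref{stationaryLEMMA}, $\Sigma_{u+k,w+k}(g)$ contains a submodule which meets $T$ non-trivially. Therefore it contains $M_1$.

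Every non-zero quotient of $M/M_1$ has dimension $o(Km)$, and the image of $T'$ in it has dimension at least $m-1$. By Proposition \ref{translatesPROP}(1), $w$ general translates of $T'$ span $M/M_1$. This proves Claim 2.

\medskip
Let $L_1,\ldots,L_s$ consist of $u+k$ general translates of $y$ and $w+k$ general translates of $z+y$. The former are general elements of $B'$. By Theorem \ref{AHTHM}, the left hand side of \eqref{eq:span} contains $S^dB'$. Together with Claim 2, this proves \eqref{eq:span}.

Finally we bound $s=u+w+2k$. We have
\[(m-k)u\leq N_d(m-k)+m\quad\text{and}\quad ku+w\dim T'\leq\dim M+m.\]
Moreover $(m-\dim T')w\leq km$, since the left hand side is zero for $d\geq4$ and equals $w\leq K$ for $d=3$. Adding these inequalities gives
\[m(u+w)\leq N_d(m)-\dim\Lambda+(k+2)m.\]
As $\dim\Lambda\geq(m-k)N_{d-1}(k)$, the bound on $s$ follows.
\end{proof}

\subsection{The failure of additivity}

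\begin{proof}[Proof of Theorem \ref{mainTHM}]
By Theorem \ref{AHTHM}, $\br(F)=\lceil\rho(n)\rceil$ and $\br(G)=\lceil\rho(m)\rceil$.

(2) The first inequality follows by setting the variables of $F$ equal to zero. For the second, let $k=dn$, and write $G=G_1+L_1^d+\ldots+L_s^d$ as in Proposition \ref{completionPROP}. By Proposition \ref{absorbPROP},
\[\br(F+G)\leq\br(F+G_1)+s\leq\rho(m)+\Big(2\eta+\frac km\Big)N_{d-1}(k)+3k+2.\]
Here $k/m\leq d/C$, $N_{d-1}(k)=(d^d+o(1))\rho(n)$ and $3k+2=o(\rho(n))$ as $n\to\infty$. It is enough to take first $\eta$ small and then $C$ large.

(1) Let $C$ be the constant given by part (2) for the value $1/2$. We may assume that $m=\mu n$ with $1+\varepsilon\leq\mu\leq C$. Fix $\kappa<\varepsilon$ as in Proposition \ref{movingPROP}. Since $x^{d-1}$ is strictly convex for $x>0$, the number
\[\gamma=\big((1+\varepsilon)^{d-1}-(1+\varepsilon-\kappa)^{d-1}\big)-\big((1+\kappa)^{d-1}-1\big)\]
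is positive, and $(1+\kappa)^{d-1}+(\mu-\kappa)^{d-1}\leq1+\mu^{d-1}-\gamma$. Thus Proposition \ref{movingPROP} gives
\[\br(F+G)\leq\rho(m)+\big(1-\gamma+2\eta(1+\kappa)^{d-1}+o(1)\big)\rho(n),\]
uniformly in $\mu$. For small $\eta$ and large $n$, the statement holds with $\delta=\min\{\gamma/2,1/2\}$.
\end{proof}

\begin{remark}
Upper bounds on border rank are closed conditions. So the upper bounds in Theorem \ref{mainTHM} hold for \emph{all} forms $F$ and $G$, provided that $\br(F)$ and $\br(G)$ are replaced by their generic values $\lceil\rho(n)\rceil$ and $\lceil\rho(m)\rceil$.
\end{remark}

\section{Direct summands of forms of minimal border rank}\label{SummandSection}

In this section it is convenient to regard forms as polynomial functions on vector spaces. Let $F=L_1^d+\ldots+L_r^d$ be a form on $\CC^n$ with $n$ essential variables, where $r=\rk(F)$. Let $R_0=\CC^r$ with the coordinatewise product, and let $\tau_0:R_0\to\CC$ be the sum of the coordinates. The map $(L_1,\ldots,L_r)$ identifies $\CC^n$ with a subspace $A\subset R_0$, and $F(x)=\tau_0(x^d)$ for $x\in A$. We enlarge $R_0$ so that all the directions complementary to $A$ become variables of $G$.

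Let $q=4d+1$ and $\Gamma_0=\ZZ/(2^q-1)\ZZ$. Consider the set
\[\Delta_0=\{2^i:0\leq i<q\}\cup\{3,12,15\}\subset\Gamma_0.\]
To its elements we attach the following subspaces of $R_0$:
\[C_{2^i}=R_0,\qquad C_3=A,\qquad C_{12}=C_{15}=\CC\cdot1.\]

\begin{lemma}\label{digitsLEMMA}
The following hold.
\begin{enumerate}
\item For $1\leq j\leq d$, no sum of $j$ elements of $\Delta_0$ is zero.
\item The only way of writing $15$ as a sum of two elements of $\Delta_0$ is $3+12$.
\item Every $s\in\Delta_0$ is a sum $s'+s''$ of elements of $\Delta_0$ such that $A\,C_s\subset C_{s'}C_{s''}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $2^q=1$ in $\Gamma_0$. By merging equal terms, a sum of $p$ powers of two, with $1\leq p<q$, becomes a non-empty sum of at most $p$ distinct powers $2^i$ with $0\leq i<q$. Such a sum is non-zero, and it differs from $15$ if $p\leq3$.

Each element of $\Delta_0$ is a sum of at most four powers of two, and (1) follows. For (2), no summand can be $15$. If a summand is a power of two, then the sum involves at most three powers of two. The remaining sums are $6$, $24$ and $3+12$. For (3), use $2^i=2^{i-1}+2^{i-1}$, with exponents modulo $q$, and $3=1+2$, $12=4+8$, $15=3+12$.
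\end{proof}

Let $\Gamma=\Gamma_0^{2d-2}$. Let $\Delta\subset\Gamma$ be the union of the copies of $\Delta_0$ in the $2d-2$ factors, with the same spaces $C_s$. We set
\[R=R_0\otimes\CC[\Gamma]=\bigoplus_{\gamma\in\Gamma}R_0u^\gamma,\qquad\tau\Big(\sum f_\gamma u^\gamma\Big)=\tau_0(f_0),\]
\[Z=\bigoplus_{s\in\Delta}C_su^s,\qquad U=Z^{d-1}\subset R.\]
The characters of $\Gamma$ identify the algebra $R$ with $\CC^t$, where $t=r|\Gamma|$, and $\tau$ with $1/|\Gamma|$ times the sum of the coordinates. Thus $f\mapsto\tau(f^d)$ is a sum of $t$ powers of linear forms. The pairing $\tau(fg)$ is non-degenerate, and orthogonality below refers to it.

By Lemma \ref{digitsLEMMA}(3) we have $AZ\subset Z^2$. Together with Lemma \ref{digitsLEMMA}(1), this gives
\begin{equation}\label{eq:relations}
Z^jA^{d-1-j}\subset U\quad(1\leq j\leq d-1),\qquad\tau(Z^jA^{d-j})=0\quad(1\leq j\leq d).
\end{equation}
In particular $A\oplus Z\subset U^\perp$. The next lemma says that $Z$ determines $A$.

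\begin{lemma}\label{colonLEMMA}
If $f\in R$ and $fZ^{d-2}\subset U$, then $f\in A\oplus Z$.
\end{lemma}

\begin{proof}
Since $Z$ is $\Gamma$-graded, we may assume that $f=f_\gamma u^\gamma\neq0$. Let $s_i\in\Delta$ be the element $15$ of the $i$-th factor, so that $u^{s_i}\in Z$. The element $\gamma+(d-2)s_1$ is a sum of $d-1$ elements of $\Delta$. Hence $\gamma$ has at most $d$ non-zero coordinates.

Choose a set $I$ of $d-2$ factors in which $\gamma$ is zero, and put $\gamma'=\gamma+\sum_{i\in I}s_i$. Then $f_\gamma u^{\gamma'}\in U$. Consider any expression of $\gamma'$ as a sum of $d-1$ elements of $\Delta$. Each factor in $I$ contains at least one summand, so there are two possibilities.
\begin{enumerate}[(i)]
\item One summand lies in a factor outside $I$. Then it equals $\gamma$, and the other summands are the $s_i$. The product of the corresponding spaces $C_s$ is $C_\gamma$.
\item One factor in $I$ contains two summands. Then $\gamma=0$, these two summands are $3$ and $12$ by Lemma \ref{digitsLEMMA}(2), and the others are among the $s_i$. The product of the corresponding spaces $C_s$ is $A$.
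\end{enumerate}
So either $\gamma\in\Delta$ and $f_\gamma\in C_\gamma$, or $\gamma=0$ and $f_\gamma\in A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{summandTHM}]
Choose subspaces $W$ and $Y$ such that
\[U^\perp=A\oplus Z\oplus W\quad\text{and}\quad R=U^\perp\oplus Y.\]
For $\lambda\neq0$, consider the following form in $x\in A$, $z\in Z$, $w\in W$ and $y\in Y$:
\[\Phi_\lambda=\tau\Big(\big(x+\lambda^{-2}z+\lambda^{d-2}w+\lambda^{2d-2}y\big)^d\Big).\]
It is a sum of $t$ powers. The term $\tau(x^az^bw^cy^{c'})$ comes with the exponent
\[-2b+(d-2)c+(2d-2)c'.\]
If $c'\geq1$, this exponent is non-negative, and it is zero only for $z^{d-1}y$. If $c'=0$ and $c\geq2$, it is at least $d(c-2)$, and it is zero only for $z^{d-2}w^2$. If $c'=0$, $c\leq1$ and $b\geq1$, the term vanishes by \eqref{eq:relations}, because $W\subset U^\perp$. The only other terms are $x^{d-1}w$, whose exponent is positive, and $x^d$. Therefore
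\[\lim_{\lambda\to0}\Phi_\lambda=F(x)+G(z,w,y),\qquad G=d\,\tau(z^{d-1}y)+\binom d2\tau(z^{d-2}w^2).\]
So $\br(F+G)\leq t=n+m$, where $m=\dim(Z\oplus W\oplus Y)\leq|\Gamma|\,\rk(F)$.

It remains to prove that $G$ has $m$ essential variables, for then $F+G$ has $n+m$. Suppose that the derivative of $G$ in the direction $(z_0,w_0,y_0)$ is zero. Separating the terms according to their degrees in $z$, $w$ and $y$, we get
\[\tau(y_0Z^{d-1})=0,\qquad\tau(z_0Z^{d-2}Y)=0,\qquad\tau(w_0Z^{d-2}W)=0.\]
The first equation says that $y_0\in Y\cap U^\perp=0$.

The space $z_0Z^{d-2}\subset U$ is orthogonal to $U^\perp$, and to $Y$ by the second equation. So it is zero. In particular $z_0^{d-1}=0$, and $z_0=0$ because $R$ is reduced.

Finally, $w_0Z^{d-2}$ is orthogonal to $W$ by the third equation. It is also orthogonal to $A\oplus Z$, because $Z^{d-2}(A+Z)\subset U$ and $w_0\in U^\perp$. Hence $w_0Z^{d-2}\subset(U^\perp)^\perp=U$. By Lemma \ref{colonLEMMA}, $w_0\in W\cap(A\oplus Z)=0$.
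\end{proof}

\section{More results and open problems}\label{MoreSection}

Combining Theorem \ref{mainTHM} with Li's theorem, quoted in the Introduction, we see that rank and border rank behave in opposite ways on general direct sums of cubics.

\begin{corollary}
For every $\varepsilon>0$ there is $C$ such that general cubics $F$ and $G$ in disjoint sets of $n\geq C$ and $m\geq Cn$ variables satisfy
\[\rk(F+G)=\rk(G)+\rk(F)\quad\text{and}\quad\br(F+G)\leq\rk(G)+\varepsilon\,\rk(F).\]
\end{corollary}

When the two forms have the same number of variables, neither of them is almost free.

\begin{proposition}\label{equalPROP}
Let $F$ and $G$ be general forms of degree $d$ in disjoint sets of $n$ variables each. Then, as $n\to\infty$,
\[\br(F+G)\geq\br(G)+\Big(1-\frac2d-o(1)\Big)\br(F).\]
\end{proposition}

\begin{proof}
Let $s$ be the border rank of a general such sum. Then every such sum has border rank at most $s$, and $s\leq2\lceil\rho(n)\rceil\leq N_{d-1}(n)$ for large $n$. We identify both spaces of variables with $X$. Let
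\[\Omega\subset\mathrm{Gr}(s,S^{d-1}X)\times S^dX\]
be the closure of the set of pairs $\big(\langle L_1^{d-1},\ldots,L_s^{d-1}\rangle,\sum L_i^d\big)$, where the $L_i^{d-1}$ are independent. We have $\dim\Omega\leq ns$.

Take any $F$ and $G$, and write $F(x)+G(y)$ as a limit of sums $\sum_{i=1}^s(a_i(x)+b_i(y))^d$. After a small perturbation, the $(d-1)$-st powers of the forms $L_i=a_i+b_i\in X$ are independent. Setting $y=x$, we see that $\sum L_i^d$ tends to $F(x)+G(x)$. Differentiating with respect to $y$ before setting $y=x$, we see that the first derivatives of $G$ are limits of elements of $\langle L_1^{d-1},\ldots,L_s^{d-1}\rangle$. So there is a point $(Q,F(x)+G(x))\in\Omega$ such that $G$ lies in the space $Q^{(1)}$ of forms whose first derivatives belong to $Q$. Counting parameters,
\[2N_d(n)\leq ns+\max_Q\dim Q^{(1)}.\]

Under apolarity, $Q^{(1)}$ is the orthogonal of the degree $d$ part of the ideal generated by $Q^\perp$. Let $p\leq n$ be minimal with $s\leq N_{d-1}(p)$. Macaulay's bound on the growth of Hilbert functions \cite[Theorem 4.2.10]{BH} gives $\dim Q^{(1)}\leq N_d(p)$. Since $p^{d-1}\leq(2/d+o(1))n^{d-1}$, we have $N_d(p)\leq(2/d+o(1))N_d(n)$. Hence $s\geq(2-2/d-o(1))\rho(n)$.
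\end{proof}

\subsection{Open problems}

Our results leave the following questions unanswered.

\medskip
(1) Is border rank additive, exactly or asymptotically, for two general forms in the same number of variables? Proposition \ref{equalPROP} gives asymptotic additivity only up to the factor $1-1/d$.

\medskip
(2) Fix $F$, and let $G$ be general in a very large number of variables. Theorem \ref{summandTHM} suggests that $\br(F+G)-\br(G)$ may be as small as about $n$, the number of variables of $F$. We have proved only the bound $o(n^{d-1})$.

\medskip
(3) Our constants are large. What is the smallest pair $(n,m)$ for which border rank is not additive on general cubics?

\end{document}
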